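\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Floc}{\mathcal{F}_{\rm loc}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Rigidity of Fredholm Modules on Dirichlet Spaces and Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fredholm module $(F,\Hs)$ attached by Cipriani and
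Sauvageot to a Dirichlet form is a complete invariant. Consider a
symmetric Feller diffusion with continuous heat kernel on a continuum
$K$ which no two points separate. The position of $F$ relative to the
von Neumann algebra of measurable functions determines $K$, its
topology and, up to a constant, the energy. The condition on $K$ is
sharp. In the absence of cut points, the module admits a grading only
for the Dirichlet integral of the Riemann sphere. On a post critically
finite fractal without cut points, a regular harmonic structure is
determined up to a constant both by $F$ modulo compact operators and by
the cocycles of the Chern character, although the K-homology class is
zero.
\end{abstract}

\maketitle

\section{Introduction and outline of the results.}

A conformal structure on an oriented compact manifold of even dimension
gives rise to a Fredholm module, through the Hodge decomposition in
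middle degree. By a theorem of A. Connes and D. Sullivan, the conformal
structure can be recovered from the module ([C1 IV.4], [CST]). C. B\"ar
[Ba] proved the corresponding fact for the sign of the Dirac operator.
In these results the manifold is given in advance, and the structure is
read from a principal symbol.

\medskip\noindent
F. Cipriani and J.-L. Sauvageot [CS2] carried the construction to post
critically finite (p.c.f.) fractals. They wrote the Dirichlet form of a
harmonic structure as $\E[u]=\|\partial u\|^2$, where $\partial$ is a
derivation with values in a Hilbert $C(K)$-module $\Hs$ of one-forms
[CS1], and took for $F$ the reflection across the exact forms. They
proposed to regard the outcome as a conformal geometry on $K$. They also
asked whether the Chern character could tell harmonic structures apart,
and so describe their moduli space.

\medskip\noindent
M. Ionescu, L. Rogers and A. Teplyaev [IRT] later extended the
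construction, improved the summability estimates, and showed that on a
finitely ramified fractal the module degenerates exactly when the
fractal is a tree. Related spectral triples are built in [HKT]. To our
knowledge it has remained unknown, even for the Sierpi\'nski gasket,
whether the module determines the energy.

\medskip\noindent
We prove that it determines the energy and the space as well. The
setting is any symmetric Feller diffusion with continuous heat kernel on
a compact connected space. No metric, self-similarity or heat kernel
estimate is assumed. Let us forget the algebra $C(K)$ and keep only its
weak closure $\M$, which as an abstract algebra is always
$L^\infty[0,1]$. Our main result (Theorems 3.5 and 3.6) is the
following.

\smallskip\noindent
{\it If no two points separate $K$, then every unitary which carries
$(\M,F)$ to the pair $(\M',F')$ of another such diffusion has the form
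\[
U(b\,\partial u)=c\,(b\circ h)\,\partial'(u\circ h),
\]
where $c$ is a constant and $h:K'\to K$ is a homeomorphism with
$\E[u]=|c|^2\E'[u\circ h]$. If two points separate $K$, there are
equivalences which come from no change of variables.}

\smallskip\noindent
One commutative von Neumann algebra and one reflection thus encode a
conformal surface, a Riemannian manifold of higher dimension up to
scale, or Brownian motion on a Sierpi\'nski carpet or on the Menger
sponge.

\medskip\noindent
The statement is modelled on H. Whitney's theorem [Wh] that a
$3$-connected graph is determined by the position of its cut space
relative to its edges. From graph theory we borrow the idea of detecting
a vertex by the $2$-connectedness of its complement, and Whitney's twist
along two points. His theorem has recently been extended to graphings
[BTT] and applied to Lipschitz-free spaces [CDT]. In those works there
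are still edges to argue with, while our spaces have none. The closest
result in noncommutative geometry is Connes' invariant [C2], which
recovers a Riemannian manifold from the position of $L^\infty$ relative
to the whole Dirac operator. The theorems of [ABE] and [LSW] recover a
space from its diffusion, but they start from an order isomorphism
between spaces of functions. Producing that order isomorphism is the
main step here.

\medskip\noindent
Our second result singles out the classical case (Theorem 4.2). If $K$
has no cut point and the module admits a grading, then $K$ is the Riemann
sphere and $\E$ is a multiple of its Dirichlet integral. Neither the
dimension nor a manifold structure is assumed.

\medskip\noindent
Finally we answer the question of [CS2] for p.c.f. fractals without cut
points (Theorem 5.3 and Remark 5.4). The K-homology class is always
zero. Nevertheless two regular harmonic structures are proportional as
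soon as their symmetries agree modulo compact operators, or their Chern
characters agree as cochains. We do not classify the equivalences in the
presence of separating pairs, and the result modulo compact operators is
proved only for p.c.f. fractals.

\section{Dirichlet spaces and their differential calculus.}

This section fixes the setting and collects the potential theory we
need. General references are [FOT], [BH] and [CS1].

\begin{defn}{\bf (Dirichlet spaces)}
A {\it Dirichlet space} $X=(K,m,\E,\F)$ consists of a compact connected
metrizable space $K$ with more than one point, a finite measure $m$ of
full support, and a regular strongly local Dirichlet form $(\E,\F)$ on
$L^2(K,m)$. Its generator $\Delta\ge0$ is required to have compact
resolvent and only the constants in its kernel.

We call $X$ a {\it Feller space} if $T_t=e^{-t\Delta}$ has a continuous
kernel on $K\times K$ for each $t>0$, and $T_ta\to a$ uniformly as
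$t\to0$ for each $a\in C(K)$.
\end{defn}

Examples of Feller spaces are closed Riemannian manifolds, compact
spaces with volume doubling and a Poincar\'e inequality [St],
generalized Sierpi\'nski carpets [BB], and connected p.c.f. fractals
with a regular harmonic structure and a self-similar measure [Ki1].

Functions are complex valued. We put $\B=\F\cap C(K)$ and write $\B(G)$
for the elements of $\B$ with support in the open set $G$. The algebra
$\B$ contains cut-off functions and finite partitions of unity. Elements
of $\F$ are taken quasi-continuous, and a sequence converging in $\F$
has a subsequence converging quasi-everywhere (q.e.). The energy
measures $\Gamma(u,v)$, normalized by $\Gamma(u)(K)=\E[u]$, do not
charge polar sets. We fix a finite measure $\nu$ whose null sets are the
common null sets of all the $\Gamma(u)$.

The Hilbert space $\Hs$ is generated by the forms $b\,\partial u$, with
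$b\in\M:=L^\infty(K,\nu)$ and $u\in\F$, under the scalar product
\[
(b\,\partial u\,|\,c\,\partial v)=\int_K b\bar c\,d\Gamma(u,v).
\]
The algebra $\M$ acts faithfully and is the weak closure of $C(K)$. We
denote by $J$ the complex conjugation of $\Hs$, and say that $\xi$
{\it vanishes on} $S$ if $1_S\xi=0$. The map $\partial$ obeys the
Leibniz and chain rules. In particular, for real $u\in\F$, Lipschitz
$\psi$ and $t\in\mathbb R$,
\begin{equation}
\partial\psi(u)=\psi'(u)\,\partial u,\qquad 1_{\{u=t\}}\,\partial u=0 .
\end{equation}
Let $u^{(k)}$ be obtained by truncating the real and imaginary parts of
$u$ at $\pm k$. Then $u^{(k)}\to u$ in $\F$ as $k\to\infty$, and
$\partial u^{(k)}$ vanishes wherever $\partial u$ does. Lastly,
$\Floc(G)$ is the space of {\it bounded} functions $w$ on $G$ such that
$\chi w\in\F$ for all $\chi\in\B(G)$. For these, $\partial w$ is defined
on compact subsets of $G$.

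\begin{lem}
Let $X$ be a Dirichlet space.

{\rm (i)} The space $\G:=\partial\F$ of exact forms is closed. The
measure $\nu$ has full support and no atoms. For $u\in\F$ one has
$\|u\|_{L^\infty(m)}=\|u\|_{L^\infty(\nu)}$. Hence $u$ is determined by
its $\nu$-class, and $u\in\B$ if that class contains a continuous
function.

{\rm (ii)} Weak convergence in $\F$ implies convergence in
$\nu$-measure.

{\rm (iii)} If $\partial u_n\to0$ weakly and all $u_n$ vanish on a fixed
set of positive $\nu$-measure, then $u_n\to0$ in $\nu$-measure.

{\rm (iv)} Let $w_n\in\Floc(G)$ be uniformly bounded, with
$\partial w_n$ bounded in norm on each compact subset of $G$. Then a
subsequence converges $(m+\nu)$-a.e. to some $w\in\Floc(G)$, with
$\partial w_n\to\partial w$ weakly on compact subsets.

{\rm (v)} If $u\in\F$ vanishes near the boundary of an open set $B$,
then $1_Bu\in\F$ and $\partial(1_Bu)=1_B\partial u$.
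\end{lem}

\begin{proof}
(i) The spectral gap makes $\G$ closed, and (2.1) excludes atoms. Every
nonempty open set supports a nonconstant element of $\B$, so it has
positive $\nu$-measure. If $|u|\le k$ $m$-a.e., then this holds q.e.,
hence $\nu$-a.e. If $|u|\le k$ $\nu$-a.e., then $(|u|-k)^+$ has zero
energy by (2.1), so it is a constant, necessarily $0$. If
$u=a\in C(K)$ $\nu$-a.e., apply the equality of norms to $u-a_n$, where
$a_n\in\B$ tend uniformly to $a$.

(ii) Let $u_n\to0$ weakly. By compactness $u_n\to0$ in $L^2(m)$, so
$z_n=|u_n|\wedge1$ also tends weakly to $0$. Suppose that
$\int z_n\,d\nu\ge\e>0$ along a subsequence. By Mazur's lemma, suitable
convex combinations of these $z_n$ tend to $0$ in $\F$ and q.e. This
contradicts dominated convergence.

(iii) If $k_n$ is the $m$-average of $u_n$, then $u_n-k_n\to0$ weakly in
$\F$, hence in $\nu$-measure. Restriction to the given set shows that
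$k_n\to0$.

(iv) For $\chi\in\B(G)$ the sequence $\chi w_n$ is bounded in $\F$. Use
(ii) and a diagonal argument.

(v) By truncation we may take $u$ bounded. Let $u=0$ on an open set $W$
containing the boundary, and choose $\chi\in\B(B)$ equal to $1$ on
$\overline B\setminus W$. Then $1_Bu=\chi u$, $u\,\partial\chi=0$ and
$\chi\,\partial u=1_B\partial u$.
\end{proof}

The Feller property ties the form to the topology. We say that
$w\in\Floc(G)$ is {\it harmonic} if $(\partial w|\partial a)=0$ for all
$a\in\B(G)$.

\begin{lem}
Let $X$ be a Feller space. Then $K$ is locally connected and harmonic
functions are continuous. If $G$ is open and connected, an element of
$\F$ or of $\Floc(G)$ whose differential vanishes on $G$ is constant on
$G$.
\end{lem}

\begin{proof}
We use an argument of K. L. Chung [Ch]. The statements are local, so let
$G$ be open with $\overline G\ne K$. The Feller process $(Y_t)$ has
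continuous paths from every starting point, by strong locality and the
existence of a kernel [FOT 4.5]. If $\tau$ is the exit time from $G$,
then $\e_t(x):=\mathbb P_x(\tau\le t)\to0$ as $t\to0$, locally uniformly
on $G$ [Ch]. Since $T_t$ maps bounded functions to continuous ones, a
bounded Borel function satisfying
\begin{equation}
|T_tw-w|\le2\|w\|_\infty\,\e_t,\qquad t>0,
\end{equation}
on $G$ is continuous there. If (2.2) holds a.e. on $G$, then $w$ has a
continuous version there.

By continuity of paths, (2.2) holds for the indicator of a component of
$G$. So the components are open. A bounded $u\in\F$ which is harmonic on
$G$ satisfies $u(x)=\mathbb E_x[u(Y_\tau);\tau<\infty]$ q.e.
[FOT Theorem 4.6.5], and the Markov property gives (2.2) a.e.

Finally, let $u\in\F$ be real with $1_G\partial u=0$. Then $\psi(u)$ is
harmonic on $G$ for each bounded Lipschitz $\psi$. In the limit, (2.2)
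holds a.e. for each $1_{\{u>s\}}$. These indicators have continuous
versions on $G$, so they are constant if $G$ is connected.
\end{proof}

Local connectedness has a consequence which we use without further
comment: a compact subset of a connected open set $G$ lies in a
connected open set whose closure is contained in $G$.

\begin{defn}{\bf [CS2] (The symmetry)}
Let $P$ be the orthogonal projection of $\Hs$ onto $\G$. The
{\it symmetry} of $X$ is $F=P-P^\perp$.
\end{defn}

The next fact extends results of [CS2], [IRT] and [HKT]. Its proof ends
with the commutator identity of [CS2].

\begin{prop}{\bf (Fredholm property)}
For a Feller space, $(F,\Hs)$ is a Fredholm module over $C(K)$.
\end{prop}

\begin{proof}
By density it suffices to show that $P^\perp aP$ is compact for
$a=T_tb$, with $b\in C(K)$ real. Then $\Delta a$ is bounded and
\[
\int w\,d\Gamma(a)=\int w\,a\Delta a\,dm-\tfrac12\E(a^2,w)
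\]
for real $w\in\B$. So the $\alpha$-potential of $\Gamma(a)$ is
\[
p_\alpha=(\alpha+\Delta)^{-1}(a\Delta a)
-\tfrac12\bigl(a^2-\alpha(\alpha+\Delta)^{-1}a^2\bigr),
\]
which tends uniformly to $0$ as $\alpha\to\infty$. The Stollmann--Voigt
inequality [SV],
\[
\|u\,\partial a\|^2\le\|p_\alpha\|_\infty
\bigl(\E[u]+\alpha\|u\|^2_{L^2(m)}\bigr),
\]
shows that $u\mapsto u\,\partial a$ is compact from $\F$ to $\Hs$. Now
use $P^\perp(a\,\partial u)=-P^\perp(u\,\partial a)$.
\end{proof}

\section{Reconstruction of a Dirichlet space from its Fredholm module.}

Objects attached to a second Dirichlet space $X'$ carry a prime.

\begin{defn}{\bf (Measurable equivalences)}
A {\it measurable equivalence} from $X$ to $X'$ is a bounded invertible
operator $U:\Hs\to\Hs'$ such that
\[
U\M U^{-1}=\M',\qquad U\G=\G' .
\]
For unitary $U$ the second condition means $UFU^*=F'$. The map
$\theta(b)=UbU^{-1}$ is a $*$-isomorphism. It extends to unbounded
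measurable functions and respects convergence in measure. We call $U$
{\it geometric} if $\theta(\F)=\F'$ and, for some constant $c$,
\[
U\partial u=c\,\partial'\theta(u),\qquad u\in\F .
\]
\end{defn}

Whenever a $*$-isomorphism $\theta:\M\to\M'$ is given, we use it to
regard the elements of $\F'$ as $\nu$-classes of functions on $K$. Let
$R:\Hs\to\Hs'$ be bounded and $\M$-linear. We say that $R$ is
{\it local at} $x\in K$ if each open neighbourhood $O$ of $x$ contains
another one, $O_1$, such that
\[
u\in\B(O_1)\quad\Longrightarrow\quad
R\partial u=\partial'v\ \text{ for some $v\in\F'$ vanishing off $O$}.
\]
The first step is to show that an operator which is local everywhere
merely multiplies functions by a constant.

\begin{lem}{\bf (Local operators)}
Let $R$ be local at every point of an open set $\Omega\subset K$. For
$u\in\B(\Omega)$ with $\supp u\ne K$ there is a unique $Lu\in\F'$ which
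vanishes off $\supp u$ and satisfies $\partial'Lu=R\partial u$. Moreover
\begin{equation}
L(au)=a\,Lu,\qquad a\in\B .
\end{equation}
If $\Omega=K$ and $R\ne0$, then $\F\subset\F'$ and
$R\partial=c\,\partial'$ on $\F$, for a constant $c\ne0$.
\end{lem}

\begin{proof}
Let $O\supset\supp u$ be open with $\overline O\ne K$. A partition of
unity gives $v_O\in\F'$, vanishing off $O$, with
$\partial'v_O=R\partial u$. Two such functions differ by a constant and
vanish on a set of positive measure, so they agree. Hence $v_O$ does not
change as $O$ shrinks to $\supp u$. This defines $Lu$. By uniqueness,
$L$ is linear on the functions supported in a fixed compact set other
than $K$.

Choose $\chi\in\B(\Omega)$ with $\supp\chi\ne K$ and $\chi=1$ on
$\supp u$. We claim that
\begin{equation}
Lu=u\,L\chi .
\end{equation}
Applied to $u$ and $au$, this gives (3.1). We may assume $u\ge0$.
Consider the sawtooth functions $s_\e={\rm dist}(u,2\e\mathbb Z)$. On
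the open set $G_k=\{k\e<u<(k+1)\e\}$, $k\ge0$, we have
$s_\e=\pm u+t_k\chi$ for a constant $t_k$. The difference of the two
sides has support disjoint from $G_k$. Therefore
$Ls_\e=\pm Lu+t_kL\chi$ on $G_k$, and
\begin{equation}
|Ls_\e-s_\e L\chi|=|Lu-uL\chi|\qquad\text{on }G_k .
\end{equation}
Let $\e\to0$, avoiding the countably many values for which some level
$\{u=k\e\}$, $k\ge1$, has positive $\nu$-measure. The $s_\e$ tend to $0$
uniformly and have bounded energy, so $R\partial s_\e\to0$ weakly. By
Lemma 2.2(iii) for $X'$, $Ls_\e\to0$ in measure. Thus (3.3) gives (3.2)
on $\{u>0\}$. On $\{u=0\}$ we have $L((u-\e)^+)=0$, so that
$Lu=L(u\wedge\e)$ there. The latter tends to $0$ in measure for the same
reason. This proves the claim.

Let now $\Omega=K$. Take a finite partition of unity $\chi_j\in\B$ with
$\supp\chi_j\ne K$. The function $\sum L\chi_j$ has differential
$R\partial1=0$, so it is a constant $c$. For $a\in\B$, (3.1) gives
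\[
ca=\sum_jL(a\chi_j)\in\F',\qquad \partial'(ca)=R\partial a .
\]
As $\partial\B$ generates the module $\Hs$, we have $c\ne0$. The
conclusion passes from $\B$ to $\F$ by Lemma 2.2(i) and (ii).
\end{proof}

A point $x$ is a {\it cut point} if $K\setminus\{x\}$ is disconnected.
When the space is given and has no such points, locality is automatic.

\begin{lem}
Let $X$, $X'$ be Feller spaces on the same $K$, without cut points, such
that $\M=\M'$ and $\theta$ is the identity. Let $R$ be bounded and
$\M$-linear, with $R\,\partial\B(\Omega)\subset\G'$ for an open set
$\Omega$. Then $R$ is local at each $x\in\Omega$. Moreover there are an
open neighbourhood $G$ of $x$ and a constant $c$ such that
\[
cu\in\F',\qquad R\partial u=\partial'(cu),\qquad u\in\B(G).
\]
\end{lem}

\begin{proof}
Given $O\ni x$, choose a connected open set $W\supset K\setminus O$ with
$x\notin\overline W$. If $u\in\B(\Omega\setminus\overline W)$ and
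$R\partial u=\partial'v$, then $\partial'v$ vanishes on $W$. By Lemma
2.3, $v$ is constant on $W$, and we subtract this constant. So $R$ is
local at $x$.

Now take $\chi\in\B(\Omega)$, with $\supp\chi\ne K$, equal to $1$ on a
connected open set $G\ni x$. Since $\partial'L\chi$ vanishes on $G$, the
function $L\chi$ equals a constant $c$ there. For $u\in\B(G)$ we get
$Lu=uL\chi=cu$.
\end{proof}

\begin{thm}{\bf (The module determines the energy)}
Let $X$, $X'$ be Feller spaces on the same $K$, without cut points.

{\rm (i)} A bounded operator on $\Hs$ which commutes with $C(K)$ and
preserves $\G$ is a scalar. In particular $C(K)$ and $F$ act
irreducibly.

{\rm (ii)} The Fredholm modules $(F,\Hs)$ and $(F',\Hs')$ over $C(K)$
are unitarily equivalent if and only if $\B=\B'$ and the two forms are
proportional on $\B$.
\end{thm}

\begin{proof}
An operator intertwining the actions of $C(K)$ intertwines those of the
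bounded Borel functions. If it is unitary, then $\nu$ and $\nu'$ are
equivalent. Lemmas 3.3 and 3.2, with $\Omega=K$, give (i). Applied to a
unitary equivalence and to its inverse, they give the necessity in (ii).
The converse holds because the module is constructed from the
restriction of the form to $\B$.
\end{proof}

We come to the main theorem. No relation between the topologies of $K$
and $K'$ is now available, and $X'$ need not be a Feller space.

\begin{thm}{\bf (Measurable rigidity)}
For a Feller space $X$ the following are equivalent.

{\rm (a)} $K\setminus\{x,y\}$ is connected for all $x,y\in K$.

{\rm (b)} Every measurable equivalence from $X$ to a Dirichlet space is
geometric.

{\rm (c)} Every unitary measurable equivalence from $X$ to a Dirichlet
space is geometric.
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b). Let $U$ be a measurable equivalence. It suffices
to show that $U$ is local at every point. Lemma 3.2 then gives
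$\F\subset\F'$ and $U\partial=c\,\partial'$, and $U\G=\G'$ forces
$\F=\F'$.

Fix $x\in K$ and an open set $O\ni x$. Choose a connected open set
$W\supset K\setminus O$ with $x\notin\overline W$. For each
$z\in\overline W$ choose an open set $B_z\ni z$ with
$x\notin\overline{B_z}$. Its boundary is a compact subset of the
connected set $K\setminus\{x,z\}$. So the boundary lies in a connected
open set $W_z$ with $x,z\notin\overline{W_z}$. Finitely many of the sets
$\Omega_z=B_z\setminus\overline{W_z}$, say those with $z\in I$, cover
$\overline W$. Put
\[
S=\bigcup_{z\in I}\bigl(\overline{B_z}\cup\overline{W_z}\bigr),
\qquad O_1=K\setminus S .
\]
Then $x\in O_1\subset O$. Let $u\in\B(O_1)$ and write
$U\partial u=\partial'v$. We must show that $v$ is constant on $W$. Let
$b$ be the arctangent of the real or of the imaginary part of $v$. Then
$b\in\F'$ is bounded and $1_S\,\partial'b=0$.

We claim that, with $b$ acting on $\Hs$,
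\begin{equation}
b\,\partial a\in\G,\qquad a\in\B(\Omega_z),\quad z\in I .
\end{equation}
Write $U\partial a=\partial'w$ and put $\xi_k=U^{-1}\partial'w^{(k)}$.
These forms vanish off $\supp a$ and tend to $\partial a$. Since
$bw^{(k)}\in\F'$, there is $g_k\in\F$ with
$U\partial g_k=\partial'(bw^{(k)})$. The Leibniz rule in $X'$ gives
\[
1_S\,\partial g_k
=U^{-1}1_S\bigl(b\,\partial'w^{(k)}+w^{(k)}\partial'b\bigr)=b\,\xi_k .
\]
Now $W_z$ lies in $S$ and misses $\supp a$. So $\partial g_k$ vanishes
on $W_z$, and by Lemma 2.3 we may assume that $g_k=0$ there. Lemma
2.2(v) shows that $b\,\xi_k=1_{B_z}\partial g_k$ is exact. Letting
$k\to\infty$ we get (3.4).

Apply Lemma 3.3 on $\Omega_z$, with both spaces equal to $X$ and $R=b$.
Each point of $\Omega_z$ has a neighbourhood $G$ and a constant $c$ such
that $(b-c)\,\partial\B(G)=0$, that is, $b=c$ a.e. on $G$. Thus $b$ is
locally constant on $W$. Since $W$ is connected and $\nu$ has full
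support, $b$ is constant on $W$, and so is $v$.

\smallskip
(b) $\Rightarrow$ (c) is clear.

\smallskip
(c) $\Rightarrow$ (a). Suppose that $K\setminus\{x,y\}$ is the disjoint
union of nonempty open sets $A$ and $B$. Put $U=1_A-1_B$, a unitary in
$\M$. If $a\in\B$ vanishes at $x$ and $y$, then
\begin{equation}
1_Aa\in\B,\qquad \partial(1_Aa)=1_A\partial a ,
\end{equation}
as one sees by applying Lemma 2.2(v) to $a-a^{(\e)}$ and letting
$\e\to0$. If $x=y$, it follows that $U\G=\G$. Then $U$ is an equivalence
of $X$ with itself which is not geometric.

We may therefore assume that $K$ has no cut point. Then $x\ne y$, and
each component of $K\setminus\{x,y\}$ accumulates at both points.
Evaluation at $x$ is continuous for the norm of $\F$. Otherwise there
are $e_n\in\B$ with $0\le e_n\le1$, $e_n(x)=1$ and $e_n\to0$ in $\F$.
Take $\chi\in\B$ equal to $1$ near $x$ and to $0$ at $y$. By (3.5) the
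functions $1_A\chi(1-e_n)$ converge weakly in $\F$ to $1_A\chi$, and the
differential of the limit vanishes near $x$. This contradicts Lemma 2.3.
The same argument applies to $y$.

Form $K'$ by gluing $\overline A$ to $\overline B$ with the two points
interchanged. As a measure space we identify it with $(K,m)$. For
$u\in\F$ define
\[
Tu=u\ \text{ on }\overline A,\qquad Tu=u(x)+u(y)-u\ \text{ on }B .
\]
The map $T:\F\to L^2(m)$ is compact and injective, and $T1=1$. By the
spectral gap, $\E[u]+\|Tu\|^2_{L^2(m)}$ is equivalent to the squared
norm of $\F$. So $\E'[Tu]:=\E[u]$ is a closed form on $\F':=T\F$, with
compact resolvent and with the constants as kernel.

By (3.5), its core $T\B$ consists of all $w\in C(K')$ which agree on
$\overline A$ and on $\overline B$ with some $a_1$ and $a_2$ in $\B$.
For such $w$ we have $\E'[w]=\|\partial'w\|^2$, where
\[
\partial'w:=1_A\partial a_1+1_B\partial a_2 .
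\]
This description shows that $\E'$ is Markovian, strongly local and
regular, with module $\Hs'=\Hs$ and derivation $\partial'$. Since
$\partial'T=U\partial$, the operator $U$ is a unitary measurable
equivalence, and $\theta$ is the identity. It is not geometric, because
$U\partial=\partial'$ on $\B(A)$ and $U\partial=-\partial'$ on $\B(B)$.
\end{proof}

It remains to recover the continuous functions. The measures $m$ and
$m'$ are unrelated and may be mutually singular, so the two semigroups
need not correspond under $\theta$.

\begin{thm}{\bf (Reconstruction of the space)}
Let $X$, $X'$ be Feller spaces, and suppose that $K\setminus\{x,y\}$ is
connected for all $x,y$. Let $U:\Hs\to\Hs'$ be unitary with
$U\M U^*=\M'$ and $UFU^*=F'$. Then there are a homeomorphism
$h:K'\to K$ and a constant $c$ such that $\B'=\B\circ h$ and
\[
U(b\,\partial u)=c\,(b\circ h)\,\partial'(u\circ h),\qquad
\E[u]=|c|^2\,\E'[u\circ h]
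\]
for $b\in C(K)$ and $u\in\B$.
\end{thm}

\begin{proof}
By Theorem 3.5, $U$ is geometric. By Gelfand duality it suffices to
prove $\theta(C(K))=C(K')$, and by symmetry one inclusion is enough.
After rescaling $\E'$ we may identify $(\E',\F')$ with $(\E,\F)$. The
norms of $\F$ and $\F'$ are equivalent, by Lemma 2.2(ii) and the closed
graph theorem.

Let $u=T_tb$ with $b\in C(K)$ real. Such functions span a dense subspace
of $C(K)$. Write $\Delta u=g_1-g_2$ with $0\le g_j\le C$. For
$\alpha\ge1$ let $z_j\in\F$ solve
\begin{equation}
\E(z_j,w)+\alpha\int z_jw\,dm'=\int g_jw\,dm
\qquad\text{for all real }w\in\F .
\end{equation}
Then $u-z_1+z_2=\alpha(\alpha+\Delta')^{-1}u$, which lies in $C(K')$
because $u$ is bounded. It remains to show that $\|z_j\|_\infty\to0$ as
$\alpha\to\infty$.

Testing (3.6) with the negative part of $z_j$ gives $z_j\ge0$. Hence
$\E(z_j,w)\le C\int w\,dm$ for $w\ge0$. Take $w=T_r\varphi$ with
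$\varphi\ge0$ and integrate over $0<r<s$. The result is
\[
0\le z_j\le Cs+T_sz_j\le Cs+C_s\|z_j\|_{L^2(m)},\qquad s>0,
\]
where $C_s$ depends only on the kernel of $T_s$. Testing (3.6) with
$z_j$ shows that $z_j$ stays bounded in $\F'$ and tends to $0$ in
$L^2(m')$. So it tends to $0$ weakly in $\F$, and strongly in $L^2(m)$.
Let $\alpha\to\infty$ and then $s\to0$.
\end{proof}

\begin{cor}
{\rm (i)} For closed connected Riemannian manifolds of dimension
$n\ge2$, the unitary class of $(\M,F)$ determines the manifold up to
conformal diffeomorphism if $n=2$, and up to homothety if $n\ge3$.

{\rm (ii)} For Brownian motion on the standard Sierpi\'nski carpet, the
unitaries which normalize $\M$ and commute with $F$ are, up to scalars,
the eight symmetries of the square.
\end{cor}

\begin{proof}
(i) The map $h$ preserves harmonic functions, so harmonic coordinates
show that it is a diffeomorphism. It preserves the energy measures
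$|du|^2\,d{\rm vol}$ up to a constant. It is therefore conformal, with a
factor $\rho$ such that $\rho^{n-2}$ is constant.

(ii) The map $h$ multiplies the resistance metric by a constant. That
metric is comparable to a power of the Euclidean one ([BB], [Ki2]), so
$h$ is bi-Lipschitz. By [BM], every quasisymmetric homeomorphism of this
carpet onto itself is a Euclidean isometry. Conversely, the isometries
preserve the form.
\end{proof}

\section{Even Fredholm modules and the Riemann sphere.}

On the Riemann sphere the Hodge star exchanges the exact forms with
their orthogonal complement, and so grades the module. In this section
we prove that there is no other example without cut points. We first
observe that any such operator is antisymmetric.

\begin{lem}
If $\gamma$ is bounded and $\M$-linear, and
$\gamma\G\subset\G^\perp$, then $J\gamma^*J=-\gamma$.
\end{lem}

\begin{proof}
The trilinear form $\tau(a,b,c)=(a\gamma\partial b\,|\,\partial\bar c)$
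on $\B$ vanishes for $a=1$. Expanding $\tau(1,ab,c)$ and $\tau(1,b,ac)$
by the Leibniz rule gives $\tau(a,b,c)=-\tau(b,a,c)=-\tau(c,b,a)$. So
$\tau$ is alternating. Its antisymmetry in $b$ and $c$ says that
$(\gamma\xi|J\eta)=-(\gamma\eta|J\xi)$ for all $\xi,\eta\in\Hs$, which
is the assertion.
\end{proof}

Three classical results of topology will be used. {\it Janiszewski's
theorem} says that two continua with disconnected intersection in the
plane, or in $S^2$, have a union with disconnected complement.
{\it Kuratowski's theorem} says that a nondegenerate locally connected
continuum with this property and without cut points is homeomorphic to
$S^2$ (see [Ku] for both). {\it Sto\"\i low's theorem} concerns a
continuous open map $f$ from a surface to $\mathbb C$ with totally
disconnected fibres. It says that near each point $x$ one has
$f=f(x)+\zeta^k$, where $k\ge1$ and $\zeta$ is a topological chart [LP].

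\begin{thm}{\bf (Uniformization)}
Let $X$ be a Feller space without cut points. The following are
equivalent.

{\rm (a)} Some unitary $\gamma$ on $\Hs$ commutes with $C(K)$ and
anticommutes with $F$.

{\rm (b)} There are a homeomorphism $h:K\to\widehat{\mathbb C}$ and
$\kappa>0$ such that
\[
\B=\{w\circ h:\ w\in W^{1,2}(\widehat{\mathbb C})\cap
C(\widehat{\mathbb C})\},\qquad
\E[w\circ h]=\kappa\int|\nabla w|^2\,dA .
\]
\end{thm}

\begin{proof}
The Hodge star gives (b) $\Rightarrow$ (a). Assume (a).

\smallskip\noindent{\it Step 1: the star operator.}
The unitary $\gamma^{-1}J\gamma J$ commutes with $C(K)$ and $F$, so it
is a scalar by Theorem 3.4. Hence some unitary multiple $*$ of $\gamma$
commutes with $J$. It satisfies $*\G=\G^\perp$. By Lemma 4.1 it is
skew-adjoint, so $*^2=-1$.

We shall use twice the following fact of Hilbert space geometry. Let $G$
be open and let $\xi$ be a real form orthogonal to every
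$\eta\in\G^\perp$ which vanishes off $G$. Then
\begin{equation}
1_G\,\xi=\lim_n1_G\,\partial v_n\qquad\text{for some real }v_n\in\B .
\end{equation}

\smallskip\noindent{\it Step 2: $K$ is a sphere.}
Let $C\subset K$ be closed, with connected or empty complement. We show
that each continuous $g:C\to\mathbb C\setminus\{0\}$ has a continuous
logarithm. By extension, approximation and scaling we may assume that
$g\in\B$ and $|g|>1$ on $C$. Let $Z=\{|g|\le1\}$. Choose a connected
open set $W\supset Z$ with $\overline W\cap C=\emptyset$, taking
$W=\emptyset$ if $Z=\emptyset$. Put $G=K\setminus\overline W$ and
$\xi=1_{K\setminus Z}\,{\rm Im}(g^{-1}\partial g)$. Near each point of
$K\setminus Z$ we have $\xi=\partial\ell$, where $\ell\in\B$ is a local
argument of $g$.

Let $\eta=*\partial w\in\G^\perp$ vanish off $G$. By Lemma 2.3 we may
take $w=0$ on $W$. Choose finitely many $\chi_j\in\B$, with sum $1$ on
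$K\setminus W$, such that $\xi=\partial\ell_j$ on $\supp\chi_j$. Then
\[
(\xi\,|*\partial w^{(k)})
=\sum_j(\partial\ell_j\,|*\partial(\chi_jw^{(k)}))=0 .
\]
So $(\xi|\eta)=0$, and (4.1) holds.

Fix an integer $N\ge1$. By Lemma 2.2(iv), a subsequence of $e^{iv_n/N}$
converges on $G$ to a function $\omega$ of modulus $1$. Locally
$\omega e^{-i\ell/N}$ has zero differential, so it is constant. Thus
$\omega$ is continuous and $\omega^N|g|/g$ is locally constant. The
winding number of $g$ along any loop in $G$ is therefore divisible by
every $N$, and vanishes. As $G$ is locally arcwise connected, $g$ has a
continuous logarithm on $G\supset C$.

Now let $C_0$, $C_1$ be continua whose intersection is the disjoint
union of nonempty closed sets $D_0$, $D_1$. Take a continuous
$s:C_0\to[0,1]$ equal to $j$ on $D_j$. The function equal to
$e^{2\pi is}$ on $C_0$ and to $1$ on $C_1$ has no continuous logarithm.
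So $K\setminus(C_0\cup C_1)$ is disconnected, and Kuratowski's theorem
lets us identify $K$ with $S^2$.

\smallskip\noindent{\it Step 3: holomorphic functions and their fibres.}
Call $f=p+iq\in\Floc(G)$ {\it holomorphic} if $*\partial p=\partial q$.
Since $*\G\perp\G$, such a function is harmonic, hence continuous.
Moreover $\Gamma(p)=\Gamma(q)=:\mu$ and $\Gamma(p,q)=0$. Let
$a\in\B(G)$ be real and let $Y=(Y_1,Y_2)$ be a $C^1$ vector field in the
plane. Test the harmonicity of $p$ with $aY_1(f)$ and that of $q$ with
$aY_2(f)$. The sum is
\begin{equation}
\int a\,({\rm div}\,Y)(f)\,d\mu
=-\bigl(\partial a\,\big|\,Y_1(f)\,\partial p+Y_2(f)\,\partial q\bigr).
\end{equation}

Let $G$ be connected and $f$ nonconstant. We show that the fibres are
totally disconnected. It suffices to treat $Z=f^{-1}(0)$ when
$|f|\le1/2$. For small $\e>0$ the function $s_\e=-\log(|z|^2+\e)$ is
positive and superharmonic near $\{|z|\le1/2\}$. So
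$Y=-\nabla\log s_\e$ satisfies ${\rm div}\,Y\ge|Y|^2$ there. Taking
$a=\chi^2$ in (4.2), the Schwarz inequality gives
$\int\chi^2|Y(f)|^2d\mu\le4\E[\chi]$. By Fatou's lemma,
\[
\int_{G\setminus Z}\chi^2\,|\nabla\log s_0|^2(f)\,d\mu<\infty
\qquad\text{for real }\chi\in\B(G).
\]
Put $\psi_n=\beta(\log s_0-n)$, where $\beta$ is smooth, equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty]$. Then $\psi_n(f)$ vanishes near
$Z$ and tends to $1_{G\setminus Z}$. By the last estimate, its
differential tends to $0$ on compact subsets of $G$.

Let $O\subset G$ be open and connected, and let $O_1$ be a union of
components of $O\setminus Z$. Lemmas 2.2(iv) and 2.3, applied to
$1_{O_1}\psi_n(f)$, show that $1_{O_1}$ is a.e. constant on $O$. Hence
$Z$ has empty interior, and $O\setminus Z$ is always connected.

If $Z$ is not totally disconnected, it contains a nondegenerate
continuum $C$ lying in an open disc $D\subset G$. Choose an arc
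$I\subset D$ with endpoints in $C$ but not contained in $C$. The set
$O=D\setminus I$ is connected, while $O\setminus C$ is not, by
Janiszewski's theorem. So its dense subset $O\setminus Z$ is
disconnected, a contradiction.

\smallskip\noindent{\it Step 4: openness.}
Keep $f$ as above and let $x\in G$. By Step 3 there are arbitrarily
small open sets $O\ni x$, with $\overline O\subset G$, on whose boundary
$f$ omits a disc $D$ around $f(x)$. For $Y$ with compact support in $D$,
take in (4.2) a function $a\in\B(O)$ equal to $1$ on
$O\cap f^{-1}(\supp Y)$. The right side vanishes. So the measure
$f_*(\mu|_O)$ has zero gradient on $D$, and
\begin{equation}
f_*(\mu|_O)=\kappa\,dA\qquad\text{on }D .
\end{equation}
Here $\kappa>0$, since $f$ is not constant near $x$. Therefore
$D\subset f(\overline O)$, and so $D\subset f(O)$. Thus $f$ is open.

\smallskip\noindent{\it Step 5: existence.}
Fix $x\in K$ and two disjoint closed round discs $A_0$, $A_1$ not
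containing $x$. Put $G=K\setminus(A_0\cup A_1)$. Let $u\in\F$ minimize
the energy among the functions equal to $j$ q.e. on $A_j$. Then
$0\le u\le1$.

Let $O$ be an open round disc with $\overline O\subset G$. If
$\eta=*\partial w$ vanishes off $O$, we may take $w=0$ off
$\overline O$, and then $(*\partial u|\eta)=\E(u,w)=0$. By (4.1) there
are real $v_n\in\B$ with $\partial v_n\to*\partial u$ on $O$. By Lemma
2.2(iv), a subsequence of $e^{u+iv_n}$ converges to some $f\in\Floc(O)$
with $*\partial f=-i\,\partial f$. So $f$ is holomorphic and $|f|=e^u$.

By Step 4, $u$ is either constant on $O$ or constant on no nonempty open
subset of $O$. The set where $u$ is locally constant is thus open and
closed in $G$. It is not all of $G$, since otherwise $\partial u=0$. So
it is empty, and there is a nonconstant holomorphic function on a disc
around $x$.

\smallskip\noindent{\it Step 6: charts.}
Suppose first that $f$ is holomorphic and injective on a connected open
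set $O$. By (4.3), $f_*\mu=\kappa\,dA$ on $f(O)$. For
$w\in C^1_c(f(O))$ we get
\begin{equation}
\partial(w\circ f)=w_x(f)\,\partial p+w_y(f)\,\partial q,\qquad
\E[w\circ f]=\kappa\int|\nabla w|^2dA .
\end{equation}
By mollification, $w\circ f\in\B$ and (4.4) holds for all
$w\in W^{1,2}\cap C_c(f(O))$. Conversely, let $a=w\circ f\in\B(O)$ be
real. Then (4.2) gives
\[
\Bigl|\int w\,{\rm div}\,Y\,dA\Bigr|
\le\kappa^{-1/2}\E[a]^{1/2}\|Y\|_{L^2(dA)},
\]
so $w\in W^{1,2}$.

In general Steps 3--5 and Sto\"\i low's theorem give, near any $x$, a
holomorphic function $f=f(x)+\zeta^k$ with $\zeta$ a chart. Away from
$x$, $\zeta$ is locally an analytic function of $f$, so it is
holomorphic. Hence (4.4) holds for $\zeta$ on a punctured disc. A
cut-off of the function $z$ is a limit, uniformly and in $W^{1,2}$, of
$C^1$ functions vanishing near $0$. So $\zeta$ has finite energy near
$x$. It is holomorphic there because $\nu$ has no atoms.

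Every point therefore has a holomorphic chart. By (4.4) the transition
maps are $W^{1,2}_{\rm loc}$ solutions of the Cauchy--Riemann equations,
so they are analytic. By conformal invariance of the Dirichlet integral,
$\kappa$ is the same in all charts. Thus $K$ is a Riemann surface
homeomorphic to $S^2$, and the classical uniformization theorem gives
(b).
\end{proof}

\section{Chern characters and Harmonic Structures on p.c.f. fractals.}

Let $\A\subset C(K)$ be a dense unital $*$-subalgebra such that
$da:=[F,a]$ lies in the Schatten class $\mathcal L^p$ for all $a\in\A$.
Up to normalization, the Chern character of the module [C1 IV.1] is
given by the cyclic cocycles
\[
\ch_n(a_0,\dots,a_n)=\Tr(F\,da_0\cdots da_n),\qquad
n\text{ odd},\quad n+1\ge p .
\]
They involve the functions only through their commutators. We begin by
showing that nothing is lost in this way.

\begin{lem}
Let $X$ be a Feller space without cut points. If $\sigma$ is a unital
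$*$-representation of $C(K)$ on $\Hs$ with $[F,\sigma(a)]=[F,a]$ for all
$a$, then $\sigma(a)=a$.
\end{lem}

\begin{proof}
The operators $\delta a=a-\sigma(a)$ commute with $F$. Expanding $d(ab)$
in the two representations gives
\begin{equation}
da\,\delta b=-\delta a\,db .
\end{equation}
Let $\mathcal R$ be the linear span of the ranges of the $da$. It is
invariant under $F$, $C(K)$ and $\sigma(C(K))$. By Theorem 3.4(i) it is
nonzero, and therefore dense. Since $(da)^*=-d\bar a$, the operators
$da$ have no common kernel. By (5.1), the formula
\[
Z\Bigl(\sum da_j\,\xi_j\Bigr)=\sum\delta a_j\,\xi_j
\]
then defines a linear map on $\mathcal R$, with
$db\,Z=-\delta b=-Z\,db$ there. These relations show that $Z$ is
symmetric. From $F\,db=-db\,F$ and the two expansions of $d(ab)$ we also
obtain, on $\mathcal R$,
\begin{equation}
ZF=-FZ,\qquad Za=\sigma(a)Z,\qquad Z\sigma(a)=aZ .
\end{equation}

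Take a real $a$ with $da\ne0$. An eigenspace of the compact operator
$(da)^2$ for a nonzero eigenvalue is finite dimensional, lies in
$\mathcal R$ and is preserved by $Z$. So $Z$ has a real eigenvalue $t$.
By (5.2) the nonzero space
\[
\{\xi\in\mathcal R:\ Z\xi\in\mathcal R,\ Z^2\xi=t^2\xi\}
\]
is invariant under $F$ and $C(K)$, hence dense. On it
$\|Z\xi\|=|t|\,\|\xi\|$. Being symmetric, $Z$ extends to a bounded
self-adjoint operator with $Z^2=t^2$.

Now $[Z,a]=-\delta a\,Z=t^2da$. So $\gamma=Z+t^2(1-F)$ is self-adjoint,
commutes with $C(K)$, and maps $\G$ into $\G^\perp$. From
$(Z-t^2F)^2=t^2+t^4$ we get $\gamma^2-2t^2\gamma=t^2$. By Lemma 4.1,
conjugation by $J$ turns this into $\gamma^2+2t^2\gamma=t^2$. Together
the two equations force $t=0$. Thus $Z=0$ and $\delta=0$.
\end{proof}

\begin{thm}{\bf (The character determines the energy)}
Let $X$, $X'$ be Feller spaces on the same $K$, without cut points,
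whose modules are $p$-summable over the same algebra $\A$. Suppose that
$X$ is not the Riemann sphere of Theorem 4.2. If $\ch_n=\ch'_n$ for all
large odd $n$, then $\B=\B'$ and the two forms are proportional.
\end{thm}

\begin{proof}
We adapt the usual proof of the linear independence of characters. Let
$\mathcal D$ be the free unital $*$-algebra on self-adjoint letters $f$
and $x_a$, for real $a\in\A$. For each of the four symmetries
$S=\pm F,\pm F'$ define a representation by
\[
\rho_S(f)=S,\qquad \rho_S(x_a)=i[S,a].
\]
If a unitary $U$ intertwines $\rho_F$ and $\rho_S$, then Lemma 5.1
applies to $\sigma(a)=U^*aU$. So $U$ is an equivalence of Fredholm
modules. Taking $S=F$ and using Theorem 3.4(i), we see that $\rho_F$ is
irreducible. The same then holds for all four representations.

Let $\mathcal I$ be the ideal spanned by the words with at least $k$
letters $x_a$, where $k$ is large. Each $\rho_S$ maps $\mathcal I$ into
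the trace class. Its restriction to $\mathcal I$ is nonzero, hence
irreducible. Let $y\in\mathcal I$ be a word with $e$ letters $f$ and $n$
letters $x_a$. Then
\[
\rho_F(y)=\pm i^nF^e\,da_1\cdots da_n,\qquad
\rho_{-F}(y)=(-1)^{e+n}\rho_F(y),
\]
with a sign depending only on $y$. If $n$ is odd, $\rho_F(y)$
anticommutes with $F$ and has trace zero. So
$\Tr\rho_F(y)-\Tr\rho_{-F}(y)$ vanishes unless $n$ is even and $e$ is
odd, and then it equals $\pm2i^n\ch_{n-1}(a_1,\dots,a_n)$. By the
hypothesis, the representations
\[
\rho_F\oplus\rho_{-F'}\qquad\text{and}\qquad\rho_{F'}\oplus\rho_{-F}
\]
have the same traces on $\mathcal I$. They have the same norms there,
because $\|\rho(y)\|^2=\lim_j(\Tr\rho((y^*y)^j))^{1/j}$.

Thus $\rho_F$ defines an irreducible representation of the
$C^*$-algebra of compact operators generated by
$(\rho_{F'}\oplus\rho_{-F})(\mathcal I)$. Such a representation is
equivalent to a subrepresentation of the identity one [Ar 1.4]. So
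$\rho_F$ is equivalent to $\rho_{F'}$ or to $\rho_{-F}$ on the ideal
$\mathcal I$, and therefore on $\mathcal D$. Theorem 4.2 excludes the
second case. In the first, Theorem 3.4 concludes the proof.
\end{proof}

The exception is necessary: conjugation by the Hodge star shows that the
odd cocycles vanish for every conformal structure on $S^2$.

\medskip\noindent
We now specialize to the setting of [CS2], for which we follow [Ki1].
Let $K$ be a connected p.c.f. self-similar set with maps
$\Phi_1,\dots,\Phi_N$ and boundary $V_0$. For a word $w$ put
$K_w=\Phi_w(K)$, and let $V_n=\bigcup_{|w|=n}\Phi_w(V_0)$. A regular
harmonic structure $(D,{\bf r})$ gives a Feller space with $\F=\B$ and
\begin{equation}
\E[u]=\sum_{i=1}^Nr_i^{-1}\E[u\circ\Phi_i],\qquad 0<r_i<1 .
\end{equation}
The matrix $D$ represents the trace of $\E$ on $V_0$. The minimizers of
the energy with given values on $V_0$ form a finite dimensional space
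$\mathcal N$. The functions $u\in\F$ such that
$u\circ\Phi_w\in\mathcal N$ for all long words $w$ are dense in $\F$.

As in [CS2] and [IRT], the operators
\[
C_w(b\,\partial u)=r_w^{-1/2}\,(b\circ\Phi_w)\,\partial(u\circ\Phi_w)
\]
satisfy $C_w^*C_w=1_{K_w}$, $C_wC_w^*=1$ and $C_w\G=\G$. If $u$ vanishes
on $V_0$, then $C_w^*\partial u$ is exact.

Given two regular harmonic structures, fix $s<1$ with $s^2\ge r_i,r_i'$
for all $i$. Let $\A$ be the algebra of continuous functions whose
oscillation on $K_w$ is $O(s^{|w|})$. It contains $\F$ and $\F'$, and
both modules are finitely summable over it. Indeed, each $a\in\A$ is
within $O(s^n)$ of a function $a_n\in\M$ which is constant on the cells
of level $n$. Moreover $[F,a_n]$ has rank at most $2\,\#V_n=O(N^n)$,
because $a_n\partial u$ and $\bar a_n\partial u$ are exact when $u$
vanishes on $V_n$.

\begin{thm}{\bf (Moduli of harmonic structures)}
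Let $(D,{\bf r})$ and $(D',{\bf r}')$ be regular harmonic structures on
a connected p.c.f. self-similar set without cut points. The following
are equivalent.

{\rm (a)} ${\bf r}'={\bf r}$ and $D'=\lambda D$ for some $\lambda>0$.

{\rm (b)} The Fredholm modules are unitarily equivalent.

{\rm (c)} There is a $C(K)$-linear unitary $U$ such that $UFU^*-F'$ is
compact.

{\rm (d)} $\ch_n=\ch'_n$ on $\A$ for all large odd $n$.
\end{thm}

\begin{proof}
Condition (a) says that $\F'=\F$ and $\E'=\lambda\E$. Indeed $\E$
determines $D$ as a trace, and it determines $r_i$ by (5.3) applied to a
function carried by $K_i\setminus V_1$. So (a) implies (b), which
implies (c) and (d). The finite set $V_1$ separates $K$, so $K$ is not a
sphere, and (d) implies (a) by Theorem 5.2.

Assume (c). The magnified operators $U_w=C'_wUC_w^*$ are $C(K)$-linear
unitaries. We first find a nonzero weak limit of them. Let $\Pi$ be the
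projection onto $\partial\mathcal N$, and define $\Pi'$ likewise. By the
density property recalled above, the projections
$\Pi'_n=\sum_{|w|=n}(C'_w)^*\Pi'C'_w$ tend strongly to $1$. For a
nonconstant $u\in\mathcal N$ we have $C_w\partial u\in\Pi\Hs$, so that
\[
\|\Pi_n'U\partial u\|^2
=\sum_{|w|=n}\|\Pi'U_w\Pi\,C_w\partial u\|^2
\le\E[u]\max_{|w|=n}\|\Pi'U_w\Pi\|^2 .
\]
The left side tends to $\E[u]$. Hence there are words $w_n$ of length
$n$ with $\|\Pi'U_{w_n}\Pi\|\to1$. Let $R$ be a weak limit point of
$U_{w_n}$. It is $\M$-linear, and it is nonzero because $\Pi$ and $\Pi'$
have finite rank.

Put $\Omega=K\setminus V_0$ and let $u\in\B(\Omega)$. The forms
$C_{w_n}^*\partial u$ are exact. They tend weakly to $0$ because $\nu$
has no atoms. Since $(1-P')UP$ is compact, the distance of
$UC_{w_n}^*\partial u$ from $\G'$ tends to $0$. So does that of
$U_{w_n}\partial u$, and thus $R\partial u\in\G'$. In the same way
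$R^*\partial'\B'(\Omega)\subset\G$.

Apply Lemma 3.3 to $R$ and $R^*$, on a small open set $G\subset\Omega$
with $R1_G\ne0$. Both constants are then nonzero. We get
$\B(G)=\B'(G)$ and
\[
R\partial u=c\,\partial'u,\qquad R^*\partial'u=c'\,\partial u,
\qquad u\in\B(G).
\]
Fix a cell $K_w\subset G$. Computing
$(1_{K_w}R\partial u\,|\,\partial'u)$ in two ways gives
\[
c\,(r'_w)^{-1}\E'[u\circ\Phi_w]
=\overline{c'}\,r_w^{-1}\E[u\circ\Phi_w],\qquad u\in\B(G).
\]
The functions $u\circ\Phi_w$ exhaust both $\F$ and $\F'$. This proves
(a).
\end{proof}

The theorem applies, for instance, to the continuous family of regular
harmonic structures on the Sierpi\'nski gasket [Sa].

\begin{rem}
None of this information survives in K-homology. A p.c.f. continuum has
covering dimension one, so $K^0(K)=\mathbb Z$ and $K^1(K)$ consists of
the classes of maps $u:K\to\mathbb T$. By the universal coefficient
theorem [HR Chapter 7], the class of $(F,\Hs)$ is determined by the
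indices of the operators $PuP$ on $\G$. But $P\bar uP$ is both the
adjoint of $PuP$ and its conjugate under $J$, so every such index is
zero. The moduli are carried by the cocycles themselves, and not by the
class of the module.
\end{rem}

\end{document}
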